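# Degree Distribution in Quantum Walks on Random Networks at All Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long time average position of a quantum walker on a network is known to follow the node degrees at zero energy, with a deviation of at most $2E/\Delta$ at energy $E$ and spectral gap $\Delta$. We determine the deviation itself, at every energy, for large random networks with prescribed expected degrees that grow at least polylogarithmically. Scale-free networks are included. For any initial state chosen without knowledge of the edges, the distribution approaches $(1-E)\,d_i/\sum_j d_j+E/N$ in total variation, as does PageRank with teleportation probability $E$. For arbitrary initial states we find the limiting statistics of the node probabilities, a necessary and sufficient condition for the quantum correction to be uniform, and optimal upper and lower bounds on the deviation. The proof shows that all excited eigenvectors of the normalized Laplacian behave as independent Gaussian waves whose variance does not depend on degree.

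## I. Introduction

Quantum walks describe coherent transport, support universal computation and have been proposed for ranking the nodes of a network [1–4]. In each of these uses one wants to know where the walker spends its time. A classical walker visits nodes in proportion to their degrees. For a quantum walker the answer involves the initial state and every eigenvector of the Hamiltonian.

Faccin, Johnson, Biamonte, Kais and Migdał [5] split the long time average into the classical distribution and a quantum correction, and bounded the weight of the correction by the energy. This solves the problem at low energy. They studied the shape of the correction numerically, and found that its ratio to the classical distribution falls roughly as the inverse degree. Recent work uses the same splitting, together with simulations and bounds on localization [6]. For the adjacency walk on Erdős–Rényi networks, where degrees are nearly equal, mixing times and limiting probabilities have been bounded [7].

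Here we compute the correction on Chung–Lu networks, the standard random networks with given expected degrees. It spreads over the nodes without regard to degree, and its remaining fluctuations are fixed by the populations of the excited levels. The inequality of Ref. [5] thereby becomes an asymptotic equality valid at all energies.

This requires control of all eigenvectors of the normalized Laplacian, whose eigenvalues are known to follow the semicircle law [8,9]. Gaussian eigenvector statistics and eigenstate thermalization have been proved for generalized Wigner matrices, Erdős–Rényi adjacency matrices and permutation invariant ensembles with delocalized eigenvectors [10–13]. Those results are much more precise than ours where they apply, but our matrix is sparse, has dependent entries and is not permutation invariant.

Closest in spirit is the theorem of Backhausz and Szegedy [14] that almost eigenvectors of random regular graphs are Gaussian, with a variance that may be reduced by localization (see also Ref. [15]). We prove a statement of this kind for heterogeneous degrees, jointly for several eigenvectors anywhere in the excited spectrum, and with no loss of variance.

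Section II sets up the walks and states the results. Section III proves them, Sec. IV evaluates them for two network models, and Sec. V discusses ranking and the limits of the analysis.

## II. Walks Framework

### A. Classical and Quantum Walks

Take a connected network with $N$ nodes, adjacency matrix $A$ and degree matrix $D=\mathrm{diag}(d_i)$. The classical steady state is $(P_C)_i=d_i/\sum_jd_j$, and we denote the uniform distribution by $P_U$.

The quantum walk has Hamiltonian $H_Q=1-D^{-1/2}AD^{-1/2}$, with eigenprojectors $\Pi_j$, gap $\Delta$ and ground state $\langle i|\phi_0\rangle=\sqrt{(P_C)_i}$. An initial state $\rho$ has energy $E=\mathrm{tr}\,H_Q\rho$ and quantumness $\varepsilon=1-\langle\phi_0|\rho|\phi_0\rangle$. Its long time average distribution is $(P_Q)_i=\sum_j\langle i|\Pi_j\rho\Pi_j|i\rangle$. The result of Ref. [5] is

$$P_Q=(1-\varepsilon)P_C+\varepsilon\tilde P_Q,\qquad \|P_Q-P_C\|_1\le2\varepsilon\le 2E/\Delta, \tag{1}$$

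where the quantum correction $\tilde P_Q$ collects the terms $j\neq0$.

Without an assumption on the topology, the constant in Eq. (1) cannot be lowered and there is no matching lower bound. On a star, the antisymmetric state of two leaves has $E=\Delta=1$ and $\|P_Q-P_C\|_1=2-2/(N-1)$, while the state of highest energy has $P_Q=P_C$.

Let $\varepsilon>0$. The $\Pi_j$ are real, so only $\mathrm{Re}\,\rho$ contributes to $P_Q$. Diagonalizing each $\Pi_j(\mathrm{Re}\,\rho)\Pi_j$ gives

$$(\tilde P_Q)_i=\sum_{m=1}^{N-1}r_m\,v_m(i)^2,\qquad \varepsilon r_m=v_m^{\mathsf T}(\mathrm{Re}\,\rho)\,v_m. \tag{2}$$

The $v_m$ are real orthonormal excited eigenvectors. The populations $r_1\ge r_2\ge\dots\ge0$ sum to one.

### B. Random Networks

Give the nodes weights $w_i>0$ with mean $\bar w$. Join each pair $i\ne j$ independently with probability $p_{ij}=w_iw_j/(N\bar w)$, so that $w_i$ is essentially the expected degree [8]. As $N\to\infty$ we assume

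$$w_{\max}^2\le \frac{N\bar w}{2},\qquad \frac{w_{\min}^2}{\bar w}\gg\ln^5N,\qquad \frac{N}{w_{\max}}\gg\ln^5N. \tag{3}$$

The weights are otherwise arbitrary.

"With high probability" (w.h.p.) means with probability tending to one, and $o(1)$ denotes convergence to zero in probability. An object is *deterministic* if it may depend on $N$ and the weights but not on the edges. A statement is *uniform in $\rho$* if it holds for the supremum over all states with $\varepsilon>0$, including states tailored to the network. Throughout, $g,g_1,g_2,\dots$ are independent standard Gaussians.

### C. Degree Distribution and the Quantum Correction

**Theorem 1.** *Assume Eq. (3). Then the network is connected w.h.p., $\Delta=1+o(1)$, and $E/\varepsilon=1+o(1)$ uniformly in $\rho$. For any deterministic 1-Lipschitz functions $f_1,\dots,f_N$,*

$$\frac1N\sum_if_i\big(N(\tilde P_Q)_i\big)=\frac1N\sum_i\mathbb E_g f_i(Z)+o(1),\qquad Z=\sum_mr_mg_m^2, \tag{4}$$

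*uniformly in $\rho$. If $\rho$ is deterministic, then also $\varepsilon r_1=o(1)$.*

Four consequences follow.

*Sets of nodes.* Take $f_i(t)=t$ on a deterministic set $S$ and $f_i=0$ elsewhere. Since $\mathbb E_gZ=1$, uniformly in $\rho$,

$$P_Q(S)=(1-E)P_C(S)+E\,\big[\,|S|/N+o(1)\big]. \tag{5}$$

The occupation of any range of expected degrees thus depends on the initial state only through its energy.

*Individual nodes.* Take $f_i(t)=|t-1|$ and write $\|r\|^2=\sum_mr_m^2$. The variable $Z-1$ has second moment $2\|r\|^2$ and fourth moment $12\|r\|^4+48\sum_mr_m^4\le60\|r\|^4$. Hölder's inequality then gives, uniformly in $\rho$,

$$\tfrac13\|r\|-o(1)\le\|\tilde P_Q-P_U\|_1\le\sqrt2\,\|r\|+o(1). \tag{6}$$

So the correction becomes uniform if and only if $1/\|r\|^2$ diverges. This number plays the role of the effective dimension in equilibration theory [16].

*Deterministic states.* Since $\varepsilon\|r\|\le\sqrt{\varepsilon r_1}$, every deterministic $\rho$ satisfies

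$$\boxed{\ \big\|P_Q-(1-E)P_C-E\,P_U\big\|_1=o(1).\ } \tag{7}$$

This covers the even superposition and a walker started on a node.

*Optimal energy bounds.* Take $f_i(t)=|t-w_i/\bar w|$. We show below that $d_i/w_i\to1$ uniformly, so Eq. (4) evaluates $\|\tilde P_Q-P_C\|_1$. Convexity gives $|1-t|\le\mathbb E_g|Z-t|\le\mathbb E|g^2-t|$. Hence, uniformly in $\rho$,

$$\mu_--o(1)\le\frac{\|P_Q-P_C\|_1}{E}\le\mu_++o(1), \tag{8}$$

$$\mu_-=\frac1N\sum_i\Big|1-\frac{w_i}{\bar w}\Big|,\qquad \mu_+=\frac1N\sum_i\mathbb E\Big|g^2-\frac{w_i}{\bar w}\Big|<2.$$

Both ends are attained asymptotically for every $\varepsilon\in(0,1]$. Mixing the ground state with one real excited eigenvector gives $\mu_+$, and mixing it with all excited states equally gives $\mu_-$.

## III. Analytical Results

We first show that excited eigenvectors are approximate eigenvectors of a matrix with independent entries, and that such vectors cannot concentrate on few nodes. This permits a comparison with a Gaussian matrix, for which rotation invariance gives the answer.

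Below, $C$ and $c$ are positive constants independent of $N$. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. We often use that any subset of the unit ball of an $n$-dimensional normed space contains a $\tau$-net of itself with at most $(3/\tau)^n$ points, for $\tau\le1$.

### A. Reduction to independent entries

Put $q^2=\min\{w_{\min}^2/\bar w,\ N/w_{\max},\ \ln^6N\}$ and $\delta_0=\sqrt{\ln N}/q$. By Eq. (3), $\delta_0\ln^2N\to0$. Define a symmetric matrix $Y$ and a unit vector $e$ by

$$Y_{ij}=\frac{A_{ij}-p_{ij}}{\sqrt{Np_{ij}(1-p_{ij})}}\quad(i\neq j),\qquad Y_{ii}=0,\qquad e_i=\sqrt{\frac{w_i}{N\bar w}}.$$

The entries of $Y$ above the diagonal are independent, centered, bounded by $1/q$ and of variance $1/N$. That the normalization removes the weights from the variances was observed in Ref. [8].

We use two published estimates.

(a) Let $M$ be symmetric with independent centered entries bounded by $\beta$, whose variances sum to at most $\sigma^2$ in each row. Then $\mathbb P(\|M\|\ge2\sigma+t)\le N\exp(-ct^2/\beta^2)$ for $t\geq0$ [17, Sec. 4].

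(b) Let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law. For each $z$ with $\delta_0\le\mathrm{Im}\,z\le1$, and large $N$,

$$\big|N^{-1}\mathrm{tr}(Y-z)^{-1}-m_{\rm sc}(z)\big|\le C\delta_0^{1/2}$$

with probability at least $1-N^{-3}$. This is Theorem 2.2 of Ref. [18], with its parameters set to $f=0$, $r=\ln N$ and $t$ a large constant.

Let $W=\mathrm{diag}(w_i)$. Direct substitution gives

$$\sqrt{\bar w}\,W^{-1/2}AW^{-1/2}=\sqrt{\bar w}\,ee^{\mathsf T}+Y+Y',$$

where $Y'_{ij}=(\sqrt{1-p_{ij}}-1)Y_{ij}$ for $i\ne j$ and $|Y'_{ii}|\le N^{-1/2}$. The variances in row $i$ of $Y'$ sum to at most $\sum_jp_{ij}^2/N\le w_i/N\le q^{-2}$. By (a), w.h.p. $\|Y\|\le2+C\delta_0$ and $\|Y'\|\le C\delta_0$.

Since $w_{\min}\ge q^2$, the Chernoff bound gives $\max_i|d_i/w_i-1|\le C\delta_0$ w.h.p. Multiplying on both sides by $(WD^{-1})^{1/2}$, we obtain in operator norm

$$\sqrt{\bar w}\,(1-H_Q)=\sqrt{\bar w}\,e'e'^{\mathsf T}+Y+O(\delta_0),\qquad e'=(WD^{-1})^{1/2}e. \tag{9}$$

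The first term is positive and has rank one. By interlacing, every eigenvalue except the largest lies within $O(\delta_0)$ of $[-2,2]$. The largest is $\sqrt{\bar w}\to\infty$. Thus the ground state is simple, the network is connected, and all excited energies lie within $3/\sqrt{\bar w}$ of $1$. This proves the claims about $\Delta$ and $E/\varepsilon$.

Apply Eq. (9) to a real unit excited eigenvector $v$, with eigenvalue $x'$ of the left side. Then $(Y-x')v=ae'+O(\delta_0)$ for a scalar $a$, and taking norms shows $|a|\le5$. Set $\delta=C_0\delta_0$ with $C_0$ large. We call a real unit vector a *quasimode* if

$$\|(Y-x)v-ae\|\le\delta\quad\text{for some }|x|\le2,\ |a|\le5. \tag{10}$$

Since $\|e'-e\|=O(\delta_0)$, w.h.p. every real unit excited eigenvector is a quasimode.

### B. Delocalization

We prove that w.h.p. every quasimode $v$ and every set of nodes $S$ satisfy

$$\sum_{i\in S}v(i)^2\le C\Big[(|S|/N)^{1/4}+\delta^{1/2}\ln N\Big]. \tag{11}$$

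The last term tends to zero. The use of test operators, small ball estimates and nets adapts ideas of Rudelson and Vershynin [19].

*A small ball estimate.* Let $B$ be a rectangular matrix with independent centered entries of variance $1/N$, bounded by $1/q$. Fix a unit vector $b$, a vector $y_0$, and a matrix $T$ with $\|T\|\le1$ and $\|T\|_F^2\ge\theta N$. Then

$$\mathbb P\big(\|TBb+y_0\|\le\sqrt\theta/4\big)\le C\exp\big(-c\,\theta\min\{N,\ q^2/\|b\|_\infty^2\}\big). \tag{12}$$

To see this, put $y=Bb$ and $\Lambda^2=12/N+4\|b\|_\infty^2/q^2$. The coordinates $y_i$ are independent and centered, with $\mathbb Ey_i^2=1/N$ and $\mathbb Ey_i^4\le\Lambda^2/(4N)$. Call $y_i$ large if $|y_i|>\Lambda$, and small otherwise. Then

$$\mathbb P(\text{large})\le\frac1{12},\qquad \mathbb E[y_i^2;\text{large}]\le\frac1{4N},\qquad \mathbb E[y_i;\text{small}]^2=\mathbb E[y_i;\text{large}]^2\le\frac1{48N}.$$

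Form $y'$ by keeping the large coordinates and independently redrawing each small one from its law conditioned on being small. The difference $\zeta=y-y'$ has independent centered coordinates bounded by $2\Lambda$, and

$$\mathbb E\zeta_i^2=2\,\mathbb E[y_i^2;\text{small}]-\frac{2\,\mathbb E[y_i;\text{small}]^2}{\mathbb P(\text{small})}\ge\frac1N.$$

Given the positions and values of the large coordinates, $y$ and $y'$ are independent and identically distributed. By Jensen's inequality, the square of the probability in Eq. (12) is therefore at most $\mathbb P(\|T\zeta\|\le\sqrt\theta/2)$.

The function $\|T\zeta\|$ is convex and 1-Lipschitz. By Talagrand's inequality [20], it deviates from its median by $t$ with probability at most $4\exp(-ct^2/\Lambda^2)$. As $\mathbb E\|T\zeta\|^2\ge\theta$, the median is at least $\sqrt\theta-C\Lambda$. This gives Eq. (12), which is trivial when $\theta/\Lambda^2$ is bounded.

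*Test operators.* For $1\le s\le\alpha N$, with $\alpha$ a small constant, let

$$\tau=\tau_s=\max\{C_1\delta,\ (s/N)^{1/2}\}.$$

Choose a $\tau$-net of at most $5/\tau$ grid points $x$ in $[-2,2]$. On this interval $\mathrm{Im}\,m_{\rm sc}(x+\mathrm i\tau)\ge c\sqrt\tau$. For $C_1$ large, (b) implies that w.h.p.

$$\mathrm{tr}\,\frac{\tau^2}{(Y-x)^2+\tau^2}\ge c\,\tau^{3/2}N \tag{13}$$

for all $s$ and all grid points.

For a set $S$ of size $s$, let $Y^S$ be the submatrix of $Y$ on $S^c$. Let $B$ be the block with rows in $S^c$ and columns in $S$. Put $T_0=\tau[(Y^S-x)^2+\tau^2]^{-1/2}$, and let $T$ be $T_0$ followed by the projection orthogonal to $T_0e_{S^c}$. Then $T$ is independent of $B$, and

$$\|T\|\le1,\qquad\|T(Y^S-x)\|\le\tau,\qquad Te_{S^c}=0. \tag{14}$$

By interlacing, removing $s$ nodes lowers the number of eigenvalues in any interval by at most $s$. Integrating over level sets shows that it lowers the trace in Eq. (13) by at most $s$. Also $\tau^{3/2}N\ge s(N/s)^{1/4}$. For small $\alpha$, Eq. (13) therefore implies

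$$\|T\|_F^2\ge c\tau^{3/2}N-s-1\ge c_1\tau^{3/2}N. \tag{15}$$

*A union bound.* Let $C_2=1152/c_1$. Let $\mathcal B_S$ consist of the vectors $b\in\mathbb R^S$ with $\|b\|\le1$ for which some $J\subseteq S$ has

$$\|b_J\|^2\ge C_2\tau^{1/2}/2,\qquad\|b_J\|_\infty^2\le4\|b_J\|^2/s.$$

Fix a $\tau$-net inside $\mathcal B_S$. For a net point $b$, condition on $Y^S$ and on the columns of $B$ outside $J$. Apply Eq. (12) to $b_J/\|b_J\|$ with $\theta=c_1\tau^{3/2}$. Since $\|b_J\|\sqrt\theta/4\ge6\tau$, the probability that Eq. (15) holds and $\|TBb\|\le6\tau$ is at most

$$C\exp\big(-c\,\tau^{3/2}\min\{N,sq^2\}\big).$$

There are at most $\binom Ns(5/\tau)(3/\tau)^s\le\exp[Cs\ln(3N/s)]$ choices of $(S,x,b)$. On the other hand,

$$\tau^{3/2}N\ge s(N/s)^{1/4},\qquad\tau^{3/2}sq^2\ge s\,\delta_0^{-1/2}\ln N.$$

For small $\alpha$ and large $N$, the total probability is at most $C\sum_s(s/3N)^s\to0$. So w.h.p. $\|TBb\|>6\tau$ for all these choices.

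*Bounding the entries.* Let $v_{(1)}\ge v_{(2)}\ge\cdots$ be the moduli of the entries of a quasimode. We claim that

$$s\,v_{(s)}^2\le C_2\tau_s^{1/2}\qquad\text{for all }s\le\alpha N. \tag{16}$$

Suppose not, and take the first $s$ that fails. Let $S$ hold the $s$ largest entries, and let $J$ hold those of rank $j$ with $s/2\le j\le s$. Minimality and the monotonicity of $\tau_s$ give $v_{(s)}^2\le v_{(j)}^2\le2v_{(s)}^2$ on $J$. Hence $v_S\in\mathcal B_S$.

Restrict Eq. (10) to the rows in $S^c$ and apply the operator $T$ of the nearest grid point. By Eq. (14), $\|TBv_S\|\le\delta+2\tau\le3\tau$. Since $\|B\|\le3$, the net point $b$ nearest to $v_S$ has $\|TBb\|\le6\tau$, a contradiction.

Dividing Eq. (16) by $s$ and summing gives Eq. (11) for $|S|\le\alpha N$. For larger sets it holds after increasing $C$.

### C. Gaussian statistics of eigenvectors

Fix $k$ and deterministic 1-Lipschitz functions $F_i:\mathbb R^k\to[-1,1]$. For an $N\times k$ matrix $V=(v_1,\dots,v_k)$ put

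$$\Psi(V)=\frac1N\sum_i\Big[F_i\big(\sqrt Nv_1(i),\dots,\sqrt Nv_k(i)\big)-\mathbb EF_i(g_1,\dots,g_k)\Big].$$

Note that $|\Psi(V)-\Psi(V')|\le\|V-V'\|_F$. We call $V$ a *frame* if its columns are orthonormal.

**Theorem 2.** *The supremum of $|\Psi(V)|$ over all frames of quasimodes is $o(1)$.*

By rescaling, the same holds whenever the $F_i$ are bounded and Lipschitz with constants independent of $N$.

For the proof, fix $\eta>0$ and call a frame *bad* if $|\Psi(V)|>\eta$. For a symmetric matrix $M$, and for $x\in[-2,2]^k$ and $a\in[-5,5]^k$, define the residual

$$\mathcal R(M;V,x,a)=N^{-1/2}\sum_{l=1}^k\|(M-x_l)v_l-a_le\|_1.$$

Let $\Gamma$ be drawn from the Gaussian orthogonal ensemble with off-diagonal variance $1/N$. We first find a constant $\kappa>0$ such that w.h.p.

$$\mathcal R(\Gamma;V,x,a)>\kappa\quad\text{for all bad }V\text{ and all }x,a. \tag{17}$$

The eigenvector matrix $O$ of $\Gamma$ is Haar distributed and independent of the eigenvalues. We condition on the eigenvalues, which w.h.p. follow the semicircle law and satisfy $\|\Gamma\|\le3$.

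*Small Euclidean residuals.* This step follows Milman's proof of Dvoretzky's theorem [21]. A uniformly random frame can be written as $G(G^{\mathsf T}G)^{-1/2}$, where $G$ has independent standard Gaussian entries. Except with exponentially small probability, it is within $\eta/4$ of $G/\sqrt N$ in Frobenius norm. Hoeffding's inequality applies to $\Psi(G/\sqrt N)$. Thus each fixed frame satisfies, for large $N$,

$$\mathbb P\big(|\Psi(OV)|>\eta/2\big)\le\exp(-c_2N),\qquad c_2=c_2(\eta,k). \tag{18}$$

Suppose a frame has $\|(\Gamma-x_l)v_l\|\le\sigma^2$ for all $l$. Round each $x_l$ toward zero to a multiple of $\sigma$. The eigenvectors with eigenvalue within $2\sigma$ of a rounded value span a space $O\mathcal L$, where $\mathcal L$ is a coordinate subspace of dimension at most $2k\sigma N$. Every $v_l$ is within $\sigma$ of $O\mathcal L$, and the number of possible $\mathcal L$ is bounded.

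Consider the frames whose columns are within $\sigma$ of $\mathcal L$. Take a $\sigma$-net of their projections onto $\mathcal L$, in the largest column norm, and one frame above each net point. This gives a $3\sigma$-net of at most $(3/\sigma)^{2k^2\sigma N}$ frames. Choose $\sigma$ so that

$$2k^2\sigma\ln(3/\sigma)<c_2,\qquad 3\sqrt k\,\sigma\le\eta/2.$$

By Eq. (18) and a union bound, w.h.p. no bad frame has $\|(\Gamma-x_l)v_l\|\le\sigma^2$ for all $l$.

*Passing to the $\ell^1$ residual.* Divide $[-2,2]$ into intervals $I$ of a small constant length $\tau$. Each spectral projector $\Pi_I$ of $\Gamma$ has rank $n\ge c\tau^{3/2}N$. For a fixed unit vector $y$, concentration on the sphere gives $\|\Pi_Iy\|\ge\frac12\sqrt{n/N}$ except with probability $C\exp(-cn)$.

Let $\mathcal S$ consist of the sums of a multiple of $e$ and a vector with at most $\lceil\kappa N\rceil$ nonzero entries. Its unit vectors have a $\frac14\sqrt{n/N}$-net of size at most $\binom N{\lceil\kappa N\rceil}(C/\tau)^{\kappa N+2}$. If $\kappa\le\tau^2$ is small enough in terms of $\tau$, a union bound gives w.h.p.

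$$\|\Pi_Iy\|\ge c\,\tau^{3/4}\|y\|\qquad\text{for all }y\in\mathcal S\text{ and all }I.$$

Now let a frame have $\mathcal R(\Gamma;V,x,a)\le\kappa$, and put $y=(\Gamma-x_l)v_l$. Obtain $y''$ from $y-a_le$ by setting its $\lceil\kappa N\rceil$ entries of largest modulus to zero. Then $\|y''\|_\infty\le N^{-1/2}$, so $\|y''\|^2\le\kappa$, and $y'=y-y''$ lies in $\mathcal S$. For the interval containing $x_l$ we have $\|\Pi_Iy\|\le\tau$, and therefore

$$c\,\tau^{3/4}\|y'\|\le\tau+\sqrt\kappa\le2\tau.$$

Thus $\|y\|\le C\tau^{1/4}\le\sigma^2$ for small $\tau$. By the previous step the frame is not bad, which proves Eq. (17).

*Comparison with the network.* We now apply Lindeberg's replacement method to a free energy, as is done for spin glasses [22]. Put $h=\kappa/(50k)$. A unit vector has at most $N/K^2$ entries of modulus above $K/\sqrt N$. By Eq. (11) we can fix $K$ so that, w.h.p., these entries have Euclidean norm at most $h$ in every quasimode.

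Let $\mathcal N$ be the set of triples $\nu=(U,x,a)$ with two properties:

- The entries of $\sqrt NU$, $x$ and $a$ are multiples of $h$, of modulus at most $K$, $2$ and $5$ respectively.
- For some bad frame, each column $u_l$ of $U$ is within $2h$ of the corresponding column.

This set is deterministic and has at most $\exp(C_3N)$ elements.

When $\|M\|\le3$, moving each column by $2h$ changes $\mathcal R$ by at most $10kh$. So Eq. (17) gives $\min_{\mathcal N}\mathcal R(\Gamma;\nu)\ge40kh$ w.h.p.

Suppose instead that $Y$ has a bad frame of quasimodes. Its residual is at most $k\delta\le kh$. Rounding $x$ and $a$ toward zero costs at most $2kh$. Deleting the large entries and rounding the others toward zero moves each column by at most $2h$. Hence, outside an event of vanishing probability, such a frame forces $\mathcal N$ to be nonempty and $\min_{\mathcal N}\mathcal R(Y;\nu)\le13kh$.

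It remains to treat nonempty $\mathcal N$. Define

$$\mathcal H_\nu(M)=\sum_{l,i}\sqrt{h^2+N\big[(M-x_l)u_l-a_le\big]_i^2},$$

$$\Phi(M)=-\frac h{C_3N}\ln\sum_{\nu\in\mathcal N}\exp\Big[-\frac{C_3}h\mathcal H_\nu(M)\Big].$$

Then $\min_{\mathcal N}\mathcal R-h\le\Phi\le\min_{\mathcal N}\mathcal R+kh$. Let $\xi$ be a smooth function with values in $[0,1]$, equal to $1$ up to $14kh$ and to $0$ from $39kh$ on. We have $\mathbb E\,\xi(\Phi(\Gamma))\to0$, while the probability of a bad frame of quasimodes is at most $\mathbb E\,\xi(\Phi(Y))+o(1)$.

An entry $M_{ij}=M_{ji}$ occurs in at most $2k$ terms of $\mathcal H_\nu$. Each has the form $\sqrt{h^2+t^2}$, with $t$ affine in that entry and of slope at most $K$ in modulus. The first three derivatives of $\mathcal H_\nu$ in that entry are therefore bounded uniformly in $\nu$, $M$ and $N$. Derivatives of the logarithm of the sum are polynomials in Gibbs averages of products of these. So the first three derivatives of $\xi(\Phi)$ are $O(1/N)$.

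Replace the entries of $Y$ by those of $\Gamma$ one at a time. Off the diagonal the first two moments agree, so Taylor's theorem bounds the change in expectation at each step by

$$\frac CN\big(\mathbb E|Y_{ij}|^3+\mathbb E|\Gamma_{ij}|^3\big)\le\frac CN\Big(\frac1{Nq}+N^{-3/2}\Big).$$

A diagonal entry contributes $O(N^{-3/2})$. Summing,

$$\big|\mathbb E\,\xi(\Phi(Y))-\mathbb E\,\xi(\Phi(\Gamma))\big|\le C\big(q^{-1}+N^{-1/2}\big)\to0.$$

This proves Theorem 2.

### D. The long time average

Equation (2) involves $N-1$ eigenvectors, while Theorem 2 treats a fixed number. We bridge the gap with a second moment estimate. Write $\langle\cdot\rangle$ for the average over nodes, and put

$$y_m=\sqrt Nv_m,\qquad\chi(t)=\min\{t^2,K^2\},\qquad\bar\chi=\mathbb E\chi(g).$$

Since $\langle y_m^2\rangle=1$, Theorem 2 for one and for two vectors gives

$$\big\langle|y_m^2-\chi(y_m)|\big\rangle=1-\bar\chi+o(1),\qquad\big\langle(\chi(y_m)-\bar\chi)(\chi(y_n)-\bar\chi)\big\rangle=o(1),$$

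uniformly in $\rho$ and in $m\ne n$. Also $\sum_{m>k}r_m^2\le1/k$, so

$$\Big\langle\Big[\sum_{m>k}r_m(\chi(y_m)-\bar\chi)\Big]^2\Big\rangle\le\frac{K^4}k+o(1).$$

Define $z_r(y)=\bar\chi+\sum_{m\le k}r_m(\chi(y_m)-\bar\chi)$. The last two displays give

$$\big\langle|N\tilde P_Q-z_r(y)|\big\rangle\le1-\bar\chi+K^2/\sqrt k+o(1).$$

The same calculation bounds $\mathbb E_g|Z-z_r(g)|$ by $1-\bar\chi+K^2/\sqrt k$.

We may assume $f_i(0)=0$. Then $F_i=f_i\circ z_r$ is bounded and Lipschitz, and Theorem 2 applies for each fixed $(r_1,\dots,r_k)$. As $z_r$ is uniformly Lipschitz in these parameters, a finite net makes the conclusion uniform in them. The two sides of Eq. (4) thus differ by at most $2(1-\bar\chi+K^2/\sqrt k)+o(1)$. Letting $N$, then $k$, then $K$ tend to infinity proves Eq. (4).

Finally, let $\psi$ be a deterministic real unit vector. Where $|\psi_i|\le K/\sqrt N$, let $F_i(t)$ be $\sqrt N\psi_i$ times $t$ clipped to $[-K,K]$. Elsewhere let $F_i=0$. These functions have zero Gaussian mean, so $\Psi(v)=o(1)$ uniformly over quasimodes.

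The sums $\Psi(v)$ and $\psi^{\mathsf T}v$ differ only on the at most $2N/K^2$ nodes where $|\psi_i|$ or $|v(i)|$ exceeds $K/\sqrt N$. By the Cauchy–Schwarz inequality and Eq. (11), the difference is at most $CK^{-1/4}+o(1)$. Hence $\sup_v|\psi^{\mathsf T}v|=o(1)$.

This holds along every deterministic sequence $\psi$, so $\sup_\psi\mathbb E\sup_v(\psi^{\mathsf T}v)^2\to0$. For deterministic $\rho$, the matrix $\mathrm{Re}\,\rho$ is a convex combination of such $\psi\psi^{\mathsf T}$. Equation (2) then gives $\varepsilon r_1=o(1)$, which completes the proof of Theorem 1.

## IV. Model Network Topologies

### A. Erdős–Rényi networks

Equal weights $w$ satisfy Eq. (3) when $\ln^5N\ll w\ll N/\ln^5N$. Here

$$\mu_-=0,\qquad\mu_+=\mathbb E|g^2-1|=\sqrt{8/(\pi\mathrm e)}\approx0.968.$$

The optimal constant is less than half the value $2$ in Eq. (1). For deterministic states, Eq. (7) gives $\|P_Q-P_C\|_1=o(1)$ even at $E\approx1$, where Eq. (1) gives no information.

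### B. Scale-free networks

For an exponent $\gamma>2$, take $w_0=\ln^6N$ and

$$w_i=\min\Big\{w_0(N/i)^{1/(\gamma-1)},\ \sqrt{Nw_0/2}\Big\}.$$

These weights satisfy Eq. (3). The distribution of $w_i/w_0$ converges, along with its mean, to the density $(\gamma-1)t^{-\gamma}$ on $t\ge1$.

For the even superposition, $\varepsilon=1-\langle\sqrt d\rangle^2/\langle d\rangle$ [5]. Integrating against this density and using Eq. (7), we find

$$E\to\frac1{(2\gamma-3)^2},\qquad\|P_Q-P_C\|_1\to\frac{2(\gamma-2)^{\gamma-2}}{(2\gamma-3)^2(\gamma-1)^{\gamma-1}}. \tag{19}$$

At $\gamma=3$ the quantumness is $1/9$, as computed in Ref. [5]. The distribution itself approaches $\frac89P_C+\frac19P_U$. Its distance from $P_C$ tends to $1/18$, whereas Eq. (1) allows anything up to $2/9$.

For every $\gamma>2$, Eq. (6) also shows that all but a vanishing fraction of nodes satisfy

$$\frac{(\tilde P_Q)_i}{(P_C)_i}=(1+o(1))\,\frac{\langle d\rangle}{d_i}.$$

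The exponent fitted as $\kappa_3\approx1$ in Ref. [5] is therefore exactly $1$ in this ensemble.

Equation (19) gives a quantumness approaching $1$ as $\gamma\to2$. So the star, with $\varepsilon\approx1/2$, does not maximize quantumness among connected unweighted networks, contrary to a remark in Ref. [5].

## V. Discussion

On the networks considered here, the long time average from any deterministic state is determined by the degrees and the energy. The ground state follows the degrees, the excited states ignore them, and $E$ is the weight of the excited part.

Faccin et al. suggested that energy could interpolate between classical and quantum rankings. Equation (7) identifies this interpolation. PageRank with teleportation probability $\varepsilon$ is $\varepsilon\sum_{n\ge0}(1-\varepsilon)^n(AD^{-1})^nP_U$. For $n\ge1$, the spectral bound of Sec. III A gives w.h.p.

$$\|(AD^{-1})^nP_U-P_C\|_1\le\Big(\sum_id_i\Big)^{1/2}\frac3{\sqrt{\bar w}}\,\|D^{-1/2}P_U\|\le\frac C{\sqrt{w_{\min}}}.$$

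PageRank therefore approaches $(1-\varepsilon)P_C+\varepsilon P_U$, a fact due to Avrachenkov et al. [23]. By Eq. (7), the unitary walk has the same limit. A difference between the two scores in total variation requires either a state with substantial weight on a single excited eigenvector or a network outside this model.

The results have three limits. We give no rate of convergence. Total variation does not control the relative error at an individual hub. Finally, Eq. (3) excludes bounded degrees, and the model has no built-in clustering or communities, so the particular networks simulated in Ref. [5] are not covered. Some growth of the degrees is necessary, since Erdős–Rényi networks with mean degree well below $\ln N$ are disconnected. We do not know whether the fifth power of the logarithm can be lowered to the first.
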